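\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\def \CC {\mathbb{C}}
\def \PP {\mathbb{P}}
\def \Ocal {\mathcal{O}}
\def \Ecal {\mathcal{E}}
\def \Ucal {\mathcal{U}}
\def \Kbar {\overline{K}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Supp}{Supp}

\title{Algebraic hyperbolicity of symmetric powers of very general hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a very general hypersurface of large degree $d$ in a smooth projective variety $X$.
We prove that the first symmetric power of $S$ that is not algebraically hyperbolic has order $\mu d+O(1)$, where $\mu$ is the least degree in which the Chow variety of curves on $X$ is not algebraically hyperbolic.
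We find the exact order for projective spaces of every dimension at least three, and for several Fano threefolds with Picard number one.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The ground field is $\CC$.
Following Demailly \cite{Dem97}, a possibly reducible projective variety with an ample line bundle $L$ is called \textit{algebraically hyperbolic} if, for some $\varepsilon>0$, every nonconstant map $f$ to it from a smooth connected projective curve $B$ satisfies
\[
    2g(B)-2 \geq \varepsilon \deg f^{*}L .
\]

For very general hypersurfaces in projective space, this property is settled by the work of Clemens \cite{Cle86}, Ein \cite{Ein88, Ein91}, Voisin \cite{Voi96}, Coskun and Riedl \cite{CR19}, Yeong \cite{Yeo25}, and Lou and Zhao \cite{LZ26}, among others.
Seo treated surfaces in general Fano threefolds with Picard number one \cite{Seo25}, and completed the classification for complete intersections \cite{Seo26}.
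On the analytic side, Guo, Hou and Xie \cite{GHX26} obtained the optimal degree for almost every hypersurface of large dimension.

Algebraic hyperbolicity of a variety $S$ bounds the heights of its rational points over the function fields $\CC(B)$.
The corresponding bound for all algebraic points of degree at most $k$ is the algebraic hyperbolicity of the symmetric power $S^{(k)}$, about which much less is known.
Cadorel, Campana and Rousseau \cite{CCR22} showed that $S^{(k)}$ is hyperbolic for a general hypersurface in projective space whose degree exceeds a bound quadratic in $k$.
The finiteness theorems of Debarre and Klassen \cite{DK94} and of Smith and Vogt \cite{SV22}, for points of low degree on curves in surfaces, suggest that the correct range is linear and is governed by the ambient variety.
We confirm this for hypersurfaces of dimension at least two in any ambient variety.

Let $X$ be a smooth projective variety of dimension $n+1\geq 3$ with a very ample line bundle $\Ocal_X(1)$.
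Let $\Chow_e(X)$ be the Chow variety of effective $1$-cycles of degree $e$.
For a hypersurface $S\subset X$, set
\begin{align*}
    \mu(X) &= \min\{e : \Chow_e(X) \text{ is not algebraically hyperbolic}\},\\
    \tau(S) &= \min\{k : S^{(k)} \text{ is not algebraically hyperbolic}\}.
\end{align*}
Both numbers are finite, because linear sections move in pencils.
Since $S^{(k)}$ embeds in $S^{(k+1)}$, the power $S^{(k)}$ is algebraically hyperbolic exactly when $k<\tau(S)$.

\begin{thm}\label{thm:main}
There is a constant $c$, depending only on $(X,\Ocal_X(1))$, such that for $d\geq c$ a very general $S\in|\Ocal_X(d)|$ satisfies
\[
    \mu(X)\,d-c\leq \tau(S)\leq \mu(X)\,d .
\]
\end{thm}

In the most classical cases we determine $\tau(S)$ exactly.

\begin{thm}\label{thm:projective}
Let $n\geq 2$, let $d\geq 5n+13$, and let $S\subset\PP^{n+1}$ be a very general hypersurface of degree $d$.
Let $m$ be the least positive integer with $m(m+1)/2\geq 3n$.
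Then $S^{(k)}$ is algebraically hyperbolic if and only if $k\leq d-m$.
\end{thm}

\begin{thm}\label{thm:Fano}
Let $X$ be any smooth Fano threefold whose Picard group is generated by a very ample line bundle $\Ocal_X(1)$.
Let $S\in|\Ocal_X(d)|$ be very general, with $d$ sufficiently large.
\begin{itemize}
    \item If $X=\PP^3$, then $\tau(S)=d-2$. If $X$ is a quadric, then $\tau(S)=d-1$.
    \item In the remaining cases, $\tau(S)=d$ if the variety of lines on $X$ is not algebraically hyperbolic, and $\tau(S)\geq 2d-c$ if it is.
\end{itemize}
\end{thm}

Theorem~\ref{thm:main} rests on a description of all points of large height whose degree is at most a fixed multiple of $d$.
Here $h$ is the height attached to $\Ocal_X(1)$; see Section~\ref{subsec:heights}.

\begin{thm}\label{thm:structure}
For each $e\geq1$ there is a constant $c=c(X,\Ocal_X(1),e)$ with the following property.
Let $d\geq c$ and let $S\in|\Ocal_X(d)|$ be very general.
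Then there is $A>0$ such that for every smooth connected projective curve $B$ with function field $K$, every point $x\in S(\Kbar)$ with
\[
    [K(x):K]\leq ed \qquad\text{and}\qquad h(x)>A\max\{0,2g(B)-2\}
\]
lies on a reduced curve $Y\subset X_K$ of some degree $\delta\leq e$, and
\[
    \delta d-c\leq [K(x):K]\leq \delta d .
\]
\end{thm}

Thus the conjugates of such a point make up all of $Y\cap S$, apart from a bounded number of points.

Our results are sharp in $k$, but they do not reach the smallest degrees $d$.
For instance, we do not decide whether the symmetric square of a very general quintic surface is algebraically hyperbolic.
We also do not compute $\varepsilon$.

Let us sketch the argument.
Ein's method gives, on each curve mapping to $S$, a $1$-form vanishing along $d-O(1)$ hyperplane sections.
Taking traces down to $B$, we attach to a point $x$ a linear functional on polynomials, of height at most $2g(B)-2$.
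Traces of this kind are the basic tool in the study of covering gonality \cite{LP95, BCD14, BDELU17, BCFS19}, where they vanish and produce Cayley--Bacharach conditions.
We use them when they do not vanish: Sylvester's catalecticant construction recovers $x$ from the functional up to finitely many choices, and this bounds $h(x)$.
Heights of functionals on polynomials also appear, for a different purpose, in \cite{GHX26}.

The recovery can fail only when the conjugates of $x$ nearly fill the intersection of $S$ with a curve of small degree.
In that case we apply the same argument to the residual points.
For Theorem~\ref{thm:projective} this leads to the lines with high contact, as in \cite{BCFS19}.
We bound curves in the variety of such lines by adapting the scroll argument of \cite{CR19, CR23}.

Section~\ref{sec:preliminaries} collects what we need about heights and normal sheaves.
Section~\ref{sec:technical} contains the estimates for traces, Galois orbits and lines with high contact.
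The four theorems are proved in Section~\ref{sec:proof}.

\begin{notation}
We embed $X\subset\PP^N$ by $|\Ocal_X(1)|$ and put $R_t=H^0(\PP^N,\Ocal(t))$.
A subset of $\PP^N$ \textit{imposes $r$ conditions} in degree $t$ if the forms vanishing on it have codimension $r$ in $R_t$.
The letter $B$ always denotes a smooth connected projective curve, with $K=\CC(B)$ and $\chi(B)=\max\{0,2g(B)-2\}$.
We write $u\lesssim v$ if $u\leq Av$ for a positive constant $A$ independent of $B$ and of the points under consideration.
This constant may depend on $S$.
\end{notation}

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Setup.}
Fix integers $c_1\geq1$ and $c_2$ such that $T_X(c_1)$ and $K_X(c_2)$ are globally generated, and put
\[
    a=d-c_2-(n-1)c_1 .
\]
For $X=\PP^{n+1}$ we take $c_1=1$ and $c_2=n+2$, so that $a=d-2n-1$.
We assume that $a\geq1$ and that $R_d\to H^0(X,\Ocal_X(d))$ is surjective.
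Throughout, $S\subset X$ is the zero locus of a very general $F\in R_d$.

We will use two elementary facts, both obtained by a general projection to $\PP^2$.
First, two distinct integral curves of degree at most $e$ meet in at most $e^2$ points.
Second, a reduced curve of degree greater than $t$ imposes at least $\binom{t+2}{2}$ conditions in degree $t$.
For $1\leq\delta\leq t$, a reduced curve of degree at least $\delta$ imposes at least
\begin{equation}\label{eqn:Hilbert}
    \binom{t+2}{2}-\binom{t-\delta+2}{2}\geq \delta(t+1)-\delta^2
\end{equation}
conditions in degree $t$.

\subsection{Heights.}\label{subsec:heights}
Let $V$ be a projective variety with an ample line bundle $L$.
A point $y\in V(\Kbar)$ is given by a map $y:B'\to V$ from a finite cover $B'\to B$, and its \textit{height} is
\[
    h(y)=\frac{\deg y^*L}{\deg(B'/B)}\geq 0 .
\]
It vanishes exactly when $y$ is constant.
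Hence $V$ is algebraically hyperbolic if and only if $h(y)\lesssim\chi(B)$ for all $B$ and all $y\in V(K)$.

A $K$-point of $S^{(k)}$ is a Galois invariant cycle $x_1+\dots+x_k$ with $x_i\in S(\Kbar)$.
Its height for the natural polarization is $\sum h(x_i)$.
So $S^{(k)}$ is algebraically hyperbolic as soon as
\begin{equation}\label{eqn:criterion}
    h(x)\lesssim\chi(B)\qquad\text{for all } x\in S(\Kbar) \text{ with } [K(x):K]\leq k .
\end{equation}
Similarly, the $K$-points of $\Chow_e(X)$ are the Galois invariant effective $1$-cycles of degree $e$ on $X_{\Kbar}$.

\begin{lem}\label{lem:height}
Let $V,V'$ be polarized projective varieties, and let $W\subset V\times V'$ be a constructible set whose projection to $V'$ has finite fibers.
Then $h(y)\lesssim h(y')$ for $(y,y')\in W(\Kbar)$.
\end{lem}

\begin{proof}
We use induction on $\dim W$, the case of dimension zero being clear.
We may assume that the closure $\overline W$ is irreducible.
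It is generically finite over its image in $V'$, so the polarization $L'$ of $V'$ is big on $\overline W$.
Hence $L'^{\otimes r}\otimes L^{-1}$ has a nonzero section $s$ on $\overline W$ for some $r>0$.
If $s$ does not vanish at $(y,y')$, then $h(y)\leq r\,h(y')$.
The induction hypothesis applies to $W\cap\{s=0\}$.
\end{proof}

By Chevalley's theorem, the constructible sets used below have the same description over $\Kbar$ as over $\CC$.

\subsection{Normal sheaves.}
The next lemma is the variational principle of \cite{Cle86, Ein88, Voi96}, in a form that requires no group action.

\begin{lem}\label{lem:variation}
Let $P$ be a smooth projective variety, and let $R\otimes\Ocal_P\to\Ecal$ be a surjection of vector bundles with kernel $M$, where $R$ is a finite-dimensional vector space.
Let $Z$ be the zero locus of a very general $s\in R$.
For every nonconstant map $f:C\to Z$ from a smooth connected projective curve, the normal sheaf $N_f=f^*T_Z/T_C$ is an extension of a quotient of $f^*T_P$ by a quotient of $f^*M$.
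\end{lem}

\begin{proof}
The universal zero locus $\mathcal Z\subset P\times R$ is the total space of $M$, so $T_{\mathcal Z}$ is an extension of the pullback of $T_P$ by that of $M$.
By generic smoothness, $\mathcal Z\to R$ is smooth along $Z$.

The triples $(s,C,f)$ are parametrized by countably many varieties $U$.
After stratifying, each $U$ is either smooth over $R$ or does not dominate $R$.
As $s$ is very general, our triple belongs to a family of the first kind.
Passing to a slice, we obtain a family of maps $\mathcal C\to\mathcal Z$ over a base that is \'etale over $R$.

Both $T_{\mathcal C}|_C$ and $f^*T_{\mathcal Z}$ surject compatibly onto $R\otimes\Ocal_C$, with kernels $T_C$ and $f^*T_Z$.
Therefore $N_f$ is the cokernel of $T_{\mathcal C}|_C\to f^*T_{\mathcal Z}$.
\end{proof}

\begin{lem}[cf. \cite{Ein88, Ein91}]\label{lem:Ein}
For every nonconstant map $f:C\to S$ from a smooth connected projective curve,
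\[
    H^0(C,K_C\otimes f^*\Ocal(-a))\neq0 .
\]
In particular, every integral curve in $S$ has degree at least $a+3$.
\end{lem}

\begin{proof}
The kernel $M$ of $R_d\otimes\Ocal_X\to\Ocal_X(d)$ is a quotient of $R_{d-1}\otimes\Omega_{\PP^N}(1)|_X$, so $M(1)$ is globally generated.
By Lemma~\ref{lem:variation}, $N_f(c_1)$ is an extension of two globally generated sheaves.
Its determinant
\[
    K_C\otimes f^*\bigl(K_X^{-1}((n-1)c_1-d)\bigr)
\]
therefore has a nonzero section.
Multiplying by a nonzero section of $f^*K_X(c_2)$ gives the first assertion.
For the normalization of an integral curve of degree $\delta$, it follows that $a\delta\leq 2g-2\leq\delta(\delta-3)$.
\end{proof}

\section{Technical lemmas}\label{sec:technical}

For $x\in S(\Kbar)$, let $\Gamma_x$ be the set of its conjugates over $K$.
It has $[K(x):K]$ elements.

\subsection{Traces.}

\begin{prop}\label{prop:trace}
Let $b\geq0$ and $j\geq1$ be integers with $b+j\leq a$.
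Then $h(x)\lesssim\chi(B)$ for all $x\in S(\Kbar)$ such that $|\Gamma_x|<\binom{j+2}{2}$ and $\Gamma_x$ imposes independent conditions in degree $b$.
\end{prop}

\begin{proof}
We may fix $k=|\Gamma_x|$.
Consider the functionals
\begin{equation}\label{eqn:functional}
    \lambda:R_a\to\CC,\qquad \lambda(G)=\sum_{i=1}^k u_i\,G(y_i),
\end{equation}
where the $u_i$ are nonzero and $y_1,\dots,y_k$ represent points of $S$ imposing $k$ conditions in degree $b$.
These functionals are nonzero.
Let $W\subset S\times\PP(R_a^\vee)$ be the constructible set of the resulting pairs $(y_1,[\lambda])$.

We claim that $W\to\PP(R_a^\vee)$ has finite fibers.
As $a-j\geq b$, forms of degree $a-j$ take arbitrary values at the $y_i$.
Thus
\[
    I=\{G\in R_j : \lambda(GG')=0\text{ for all }G'\in R_{a-j}\}
\]
is precisely the space of forms of degree $j$ vanishing at all the $y_i$.
It depends only on $[\lambda]$, and has codimension at most $k$.
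By Lemma~\ref{lem:Ein}, every curve in $S$ has degree greater than $j$, and so imposes more than $k$ conditions in degree $j$.
Hence $I$ has finitely many common zeros on $S$.
Since $y_1$ is one of them, the claim follows.

Now let $x$ be as in the statement; we may assume that it is not constant.
Let $C$ be the curve with function field $K(x)$, and let $f:C\to S$ be the induced map.
Lemma~\ref{lem:Ein} gives a nonzero section $\sigma$ of $K_C\otimes f^*\Ocal(-a)$.
The trace of a regular $1$-form is regular, so we obtain a linear map
\[
    \lambda:R_a\to H^0(B,K_B),\qquad G\mapsto\Tr_{C/B}(\sigma\cdot f^*G).
\]
After trivializing $K_B$ at the generic point, $\lambda$ has the form \eqref{eqn:functional} over $\Kbar$, where the $y_i$ are the conjugates of $x$.
In particular $\lambda\neq0$, and $(x,[\lambda])\in W(\Kbar)$.

The map $[\lambda]:B\to\PP(R_a^\vee)$ is defined by sections of $K_B$, so its degree is at most $2g(B)-2$.
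Lemma~\ref{lem:height} completes the proof.
\end{proof}

\subsection{Conditions imposed by a Galois orbit.}
A Galois orbit need not be in uniform position, but transitivity is enough for our purposes.
We use the partition theorem of Edmonds \cite{Edm65}: a finite family of vectors can be split into $s$ linearly independent subfamilies if every subfamily $T$ satisfies $|T|\leq s\dim\langle T\rangle$.
Matroid partitions were used to bound regularity by Nagel and Trok \cite{NT20}.
For related results placing Cayley--Bacharach sets on curves of small degree, see \cite{Pic23, Ban24}.

\begin{lem}\label{lem:orbit}
Let $\Gamma\subset\PP^N(\Kbar)$ be a Galois orbit with $k$ elements.
\begin{enumerate}
    \item If $\Gamma$ imposes $r$ conditions in degree $t\geq1$, then it imposes independent conditions in some degree $b\leq (t+1)k/r+t$.
    \item If $\Gamma$ is not contained in a line, then it imposes independent conditions in degree $\lfloor k/2\rfloor$.
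\end{enumerate}
\end{lem}

\begin{proof}
Let $\rho(T)$ be the number of conditions imposed by $T\subset\Gamma$ in degree $t$.
Suppose that $s\geq 1$ satisfies
\begin{equation}\label{eqn:Edmonds}
    |T|-1\leq s(\rho(T)-1)\qquad\text{for all nonempty }T\subset\Gamma .
\end{equation}
Fix $x\in\Gamma$, and apply the partition theorem to the evaluation functionals of the other points, taken modulo that of $x$.
It splits $\Gamma\setminus\{x\}$ into $s$ subsets, each lying on a hypersurface of degree $t$ that avoids $x$.
Taking the union of these hypersurfaces, we see that $\Gamma$ imposes independent conditions in degree $st$.

(1) Choose an independent subset $J\subset\Gamma$ with $r$ elements.
We have $\rho(T)\geq|T\cap gJ|$ for every Galois element $g$, and averaging over $g$ gives $\rho(T)\geq r|T|/k$.
Any $t+1$ points are independent in degree $t$.
So either $\rho(T)=|T|$, or $\rho(T)\geq t+1$ and
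\[
    |T|\leq\frac kr\,\rho(T)\leq\frac kr\cdot\frac{t+1}{t}\,(\rho(T)-1).
\]
Thus \eqref{eqn:Edmonds} holds with $s=\lceil (t+1)k/(tr)\rceil$.

(2) Take $t=1$ and $s=\lfloor k/2\rfloor$.
A line containing $q\geq2$ points of $\Gamma$ has a conjugate different from itself, so $2q-1\leq k$.
This gives \eqref{eqn:Edmonds} when $\rho(T)=2$.
When $\rho(T)\geq3$, it follows from $k-1\leq2s$.
\end{proof}

\subsection{Curves of small degree.}

\begin{lem}\label{lem:transverse}
For each $e\geq1$ there is a constant $c_3$, independent of $d$, such that for $d\geq e$ every reduced curve $Y\subset X$ of degree $\delta\leq e$ meets $S$ in at least $\delta d-c_3$ distinct points.
\end{lem}

\begin{proof}
The intersections of distinct components of $Y$ are bounded in terms of $e$, and so is the number of points identified by normalization.
It therefore suffices to count the zeros of $F$ on the normalization $\widetilde Y$ of an integral curve $Y$.

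By \eqref{eqn:Hilbert}, the image of $R_d$ in $H^0(\widetilde Y,\Ocal(d))$ has dimension at least $\delta d-e^2$.
The sections with at most $\nu$ distinct zeros form a set of dimension at most $\nu+1$.
The corresponding forms thus have codimension at least $\delta d-e^2-\nu-1$ in $R_d$.
If this exceeds $\dim\Chow_\delta(X)$, then a general $F$ has more than $\nu$ zeros on every $\widetilde Y$.
\end{proof}

\subsection{Lines with high contact.}
For $m\geq1$, let $Z_m$ be the variety of pairs $(p,\ell)$, where $\ell\subset X$ is a line and $F|_\ell$ vanishes to order at least $m$ at $p\in\ell$.
Heights of linear subspaces are taken in the Pl\"ucker embedding.

\begin{prop}\label{prop:lines}
Suppose that $X$ is cut out by forms of degree at most $d/2$, and that $j=a-\lfloor d/2\rfloor$ is positive and satisfies $\binom{j+2}{2}>d$.
Let $1\leq m<d$, and assume that
\begin{equation}\label{eqn:contact}
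    h(\ell)\lesssim h(p)+\chi(B)\qquad\text{for }(p,\ell)\in Z_m(K).
\end{equation}
Then $S^{(d-m)}$ is algebraically hyperbolic.
\end{prop}

\begin{proof}
We verify \eqref{eqn:criterion}.
Let $k=|\Gamma_x|\leq d-m$.
If $k\leq d/2$, then $\Gamma_x$ imposes independent conditions in degree $\lfloor d/2\rfloor$.
By Lemma~\ref{lem:orbit}(2), the same holds if $\Gamma_x$ is not collinear.
In both cases Proposition~\ref{prop:trace} applies.

Otherwise $k>d/2$ and $\Gamma_x$ spans a line $\ell$ defined over $K$.
This line lies in $X$ by the hypothesis on the equations, and it does not lie in $S$ by Lemma~\ref{lem:Ein}.
Lemma~\ref{lem:height} gives $h(x)\lesssim h(\ell)$.

The points of $\Gamma_x$ have the same multiplicity in $\ell\cdot S$, which must be one.
So $\ell\cdot S=\Gamma_x+D$, with $D$ Galois invariant and $m\leq\deg D<d/2$.
By the first paragraph, every point $p$ of $D$ satisfies $h(p)\lesssim\chi(B)$.
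If $D$ contains distinct points $p,p'$, then $h(\ell)\leq h(p)+h(p')$.
If $D$ is supported at a single point $p$, then $(p,\ell)\in Z_m(K)$ and we use \eqref{eqn:contact}.
Either way, $h(\ell)\lesssim\chi(B)$.
\end{proof}

By Lemma~\ref{lem:height}, condition \eqref{eqn:contact} holds whenever $Z_m\to S$ is finite.
In projective spaces of large dimension we need it when the fibers have large dimension.

\begin{prop}\label{prop:contact}
Let $n$, $d$, $m$ and $S\subset\PP^{n+1}$ be as in Theorem~\ref{thm:projective}.
Then \eqref{eqn:contact} holds.
\end{prop}

\begin{proof}
The definition of $m$ gives $3\leq m\leq n+1$.
The pairs consisting of a plane and a point on it form a variety of dimension $3n-1$, while a point of multiplicity $m$ imposes $m(m+1)/2\geq3n$ conditions on a plane curve.
Therefore
\begin{equation}\label{eqn:multiplicity}
    \text{every point of every plane section of $S$ has multiplicity at most $m-1$.}
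\end{equation}
If $n=2$, then $m=3$, and \eqref{eqn:multiplicity} says that $Z_3\to S$ is finite.
So assume $n\geq3$.

Let $P$ be the flag variety of pairs $p\in\ell\subset\PP^{n+1}$.
Write $H$ for the hyperplane class of $p$, $L$ for the Pl\"ucker class of $\ell$, and $\Ucal$ for the tautological bundle of rank two.
Then $K_P=-2H-(n+1)L$.
The variety $Z_m$ is the zero locus of $F$ in the bundle $\Ecal$ of jets of order $m-1$ of $\Ocal(d)$ along $\ell$.
This bundle is generated by $R_d$, and its graded pieces have classes $dH+i(L-2H)$ for $0\leq i<m$.
Hence $Z_m$ is smooth of dimension $2n+1-m$, and
\begin{equation}\label{eqn:canonical}
    K_{Z_m}=\Bigl(\frac{m(m-1)}{2}-n-1\Bigr)L+\bigl(m(d-m+1)-2\bigr)H .
\end{equation}

Let $M$ be the kernel of $R_d\otimes\Ocal_P\to\Ecal$, and let $M_1$ be the kernel of $R_1\otimes\Ocal_P\to\Ucal^\vee$.
Restriction to $\ell$ gives an exact sequence
\begin{equation}\label{eqn:kernel}
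    R_{d-1}\otimes M_1\longrightarrow M\longrightarrow \Sym^{d-m}\Ucal^\vee\otimes\Ocal_P(mL-mH)\longrightarrow0 .
\end{equation}
Let $f=(p,\ell):B\to Z_m$ be nonconstant.
By Lemma~\ref{lem:variation} and \eqref{eqn:kernel}, $N_f$ has a filtration whose graded pieces are quotients of the pullback of $M_1$, of $T_P$, or of the last term of \eqref{eqn:kernel}.
We claim that each graded piece $Q$, of rank $\rho$, satisfies
\begin{equation}\label{eqn:slope}
    \deg Q\geq-\rho\Bigl(\frac{m-2}{m-1}\,h(\ell)+d\,h(p)\Bigr).
\end{equation}

For the last two kinds of pieces, $Q(mH)$ is globally generated and the claim is clear.
So let $Q$ be a quotient of $f^*M_1$.
We may assume that it is torsion-free of positive rank.
The kernel of $f^*M_1\to Q$ consists of the linear forms vanishing on a family of $(\rho+1)$-planes $\Pi\supset\ell$, and
\[
    \deg Q=h(\Pi)-h(\ell).
\]
If $\rho\geq2$, then \eqref{eqn:slope} follows from $h(\Pi)\geq0$ and $m\geq3$.

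Suppose $\rho=1$.
Regard $p\subset\ell\subset\Pi$ as vector bundles on $B$, and let $\Sigma\to B$ be the ruled surface of lines in $\Pi$ through $p$.
The class $\zeta=L-H$ is the relative hyperplane class of $\Sigma=\PP(\Pi/p)$, and $\zeta^2=h(\Pi)-h(p)$.
It follows that $L\cdot\zeta=h(\Pi)$ and $L\cdot H=h(p)$ on $\Sigma$.

Let $i$ be the multiplicity of $F|_\Pi$ at $p$ over the generic point of $B$.
By \eqref{eqn:multiplicity}, $1\leq i\leq m-1$.
The tangent cone is a nonzero section of $\Sym^i(\Pi/p)^\vee\otimes\Ocal((d-i)H)$, so it defines an effective divisor of class $i\zeta+(d-i)H$ on $\Sigma$.
This divisor contains the section $\ell$, since $\ell$ has contact order greater than $i$.
As $L$ is nef,
\[
    h(\ell)\leq L\cdot(i\zeta+(d-i)H)\leq(m-1)\,h(\Pi)+d\,h(p).
\]
This proves \eqref{eqn:slope}.

The sheaf $N_f$ has rank $2n-m$ and degree $2g(B)-2-\deg f^*K_{Z_m}$.
Summing \eqref{eqn:slope} and using \eqref{eqn:canonical}, in which the coefficient of $H$ is positive, we get
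\[
    2g(B)-2\geq\theta\,h(\ell)-(2n-m)d\,h(p),\qquad
    \theta=\frac{m(m+1)}{2}-3n-1+\frac{2n-m}{m-1}.
\]
If $m(m+1)/2>3n$, then $\theta>0$ because $m<2n$.
If $m(m+1)/2=3n$, then $n\geq3$ forces $m\geq5$.
Hence $n\geq m$ and $2n-m>m-1$, so again $\theta>0$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\subsection{Arbitrary ambient varieties.}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Put
\[
    t=8(e+1)^2-1,\qquad b=\Bigl\lfloor\Bigl(1-\frac1{8e}\Bigr)d\Bigr\rfloor+t,\qquad j=\bigl\lceil\sqrt{2ed}\,\bigr\rceil .
\]
For large $d$ we have $b+j\leq a$, and by Lemma~\ref{lem:Ein} $S$ contains no curve of degree at most $e$.
Proposition~\ref{prop:trace} gives $h(x)\lesssim\chi(B)$ whenever $|\Gamma_x|\leq ed$ and $\Gamma_x$ imposes independent conditions in degree $b$.
In particular,
\begin{equation}\label{eqn:small}
    h(y)\lesssim\chi(B)\qquad\text{if }|\Gamma_y|\leq d/2 .
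\end{equation}

We may therefore assume that $\Gamma=\Gamma_x$ does not impose independent conditions in degree $b$.
Its cardinality $k$ then satisfies $d/2<k\leq ed$.
Let $r$ be the number of conditions imposed by $\Gamma$ in degree $t$, and let $\Lambda$ be the common zero set of the forms of degree $t$ vanishing on $\Gamma$.
Then $\Lambda$ is defined over $K$ and also imposes $r$ conditions.

We first show that, for $1\leq\delta\leq e+1$,
\begin{equation}\label{eqn:fill}
    \text{if $\Lambda$ contains a reduced curve of degree at least $\delta$, then }k>(\delta-\tfrac14)d .
\end{equation}
Indeed, \eqref{eqn:Hilbert} and the choice of $t$ give $r\geq(\delta-\frac18)(t+1)$.
By Lemma~\ref{lem:orbit}(1) and our assumption on $\Gamma$,
\[
    k>\Bigl(\delta-\frac18\Bigr)\Bigl(1-\frac1{8e}\Bigr)d .
\]
For $\delta\leq e$, the right side is at least $(\delta-\frac14)d$.
For $\delta=e+1$ it exceeds $ed$, so this case does not occur.
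Thus \eqref{eqn:fill} holds, and $\Lambda$ contains no reduced curve of degree greater than $e$.

Consequently, $\Lambda$ is the union of a possibly empty curve of degree at most $e$ and of at most $t^N$ isolated points.
A component of this curve that is not contained in $X$ meets $X$ in a number of points bounded independently of $d$.
As $k>d/2$, for large $d$ some integral curve $Y_1\subset\Lambda\cap X_{\Kbar}$ meets $\Gamma$.

Let $Y$ be the union of the conjugates of $Y_1$, and let $\delta\leq e$ be its degree.
Then $Y$ is defined over $K$ and contains $\Gamma$.
No component of $Y$ lies in $S$, so by \eqref{eqn:fill}
\[
    (\delta-\tfrac14)d<k\leq\delta d .
\]

It remains to prove that $h(x)\lesssim\chi(B)$ when $k<\delta d-c_3-e^3$.
The residual set $\Gamma'=(Y\cap S)\setminus\Gamma$ is Galois invariant.
It has fewer than $d/4$ points, so all of them satisfy \eqref{eqn:small}.
By Lemma~\ref{lem:transverse}, it has more than $e^3$ points.
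The components of $Y$ are conjugate and there are at most $e$ of them, so each contains more than $e^2$ points of $\Gamma'$.

Choose distinct points $y_0,\dots,y_{e^2}\in\Gamma'$ on a component through $x$.
At most one integral curve of degree at most $e$ passes through $e^2+1$ distinct points, and such a curve meets $S$ in a finite set.
Lemma~\ref{lem:height} now gives
\[
    h(x)\lesssim h(y_0)+\dots+h(y_{e^2})\lesssim\chi(B). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\mu=\mu(X)$, and apply Theorem~\ref{thm:structure} with $e=\mu$.
Let $x\in S(\Kbar)$ have degree less than $\mu d-c$.
Then either $h(x)\leq A\chi(B)$, or $x$ lies on a curve $Y\subset X_K$ of degree $\delta<\mu$.
In the second case $Y\cap S$ is finite and $\Chow_\delta(X)$ is algebraically hyperbolic, so Lemma~\ref{lem:height} gives
\[
    h(x)\lesssim h([Y])\lesssim\chi(B).
\]
By \eqref{eqn:criterion}, $\tau(S)\geq\mu d-c$.

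For the upper bound, consider the constructible set
\[
    W=\{(Y,D)\in\Chow_\mu(X)\times S^{(\mu d)} : \Supp D=S\cap\Supp Y\}.
\]
For large $d$, Lemma~\ref{lem:transverse} shows that each component of $Y$ contains more than $\mu^2$ points of $D$.
Hence $W$ has finite fibers over $S^{(\mu d)}$.
For $Y\in\Chow_\mu(X)(K)$, the cycle $Y\cdot S$ is a $K$-point of $S^{(\mu d)}$, and $h([Y])\lesssim h(Y\cdot S)$ by Lemma~\ref{lem:height}.
If $S^{(\mu d)}$ were algebraically hyperbolic, then so would be $\Chow_\mu(X)$, contrary to the definition of $\mu$.
\end{proof}

\subsection{Projective spaces.}

\begin{proof}[Proof of Theorem~\ref{thm:projective}]
We have $a=d-2n-1$.
From $d\geq5n+13$ we get $d-4n\geq(d+52)/5$, so $(d-4n)^2\geq8d$.
Hence $j=a-\lfloor d/2\rfloor$ is positive and $(j+1)^2\geq2d$.
Propositions~\ref{prop:lines} and~\ref{prop:contact} show that $S^{(d-m)}$ is algebraically hyperbolic.

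For the converse, put $\nu=m-1$.
It suffices to find a plane $\Pi$ such that $S\cap\Pi$ has a point $p$ of multiplicity at least $\nu$.
Indeed, since $S$ contains no line, the rule $\ell\mapsto\ell\cdot S-\nu p$ then maps the pencil of lines in $\Pi$ through $p$ nonconstantly to $S^{(d-m+1)}$.

Let $P'$ be the variety of pairs $p\in\Pi$, of dimension $3n-1$, and let $H$ be the hyperplane class of $p$.
The required pairs are the zeros of $F$ in the bundle of jets of order $\nu-1$ along $\Pi$.
This bundle has rank $\nu(\nu+1)/2\leq3n-1$, and we show that its top Chern class is nonzero.
Its graded pieces are
\[
    \Sym^i\mathcal G\otimes\Ocal((d-2i)H)\quad(0\leq i<\nu),\qquad \mathcal G=(\Pi/p)^\vee\otimes\Ocal(H).
\]
The bundle $\mathcal G$ is globally generated, being a quotient of the pullback of $\Omega_{\PP^{n+1}}(2)$.
The class $\gamma_1=c_1(\mathcal G)$ is the sum of $H$ and the Pl\"ucker class, so it is ample.

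Let $\alpha,\beta$ be the Chern roots of $\mathcal G$, and put $\gamma_2=\alpha\beta$ and $w=d-2i>0$.
The Chern roots of the $i$-th piece are $u\alpha+v\beta+wH$ with $u+v=i$, and
\[
    (u\alpha+v\beta+wH)(v\alpha+u\beta+wH)=uv\gamma_1^2+(u-v)^2\gamma_2+iw\gamma_1H+w^2H^2 .
\]
For even $i$ there is also the unpaired root $\frac i2\gamma_1+wH$.
So the top Chern class of this piece is a polynomial in $H,\gamma_1,\gamma_2$ with nonnegative coefficients, in which $H\gamma_1^i$ occurs.

Monomials of top degree in Chern classes of globally generated bundles are nonnegative.
Thus the top Chern class of the jet bundle, multiplied by the complementary power of $\gamma_1$, is at least a positive multiple of $H^\nu\gamma_1^{3n-1-\nu}$.
This number is positive, because $\nu\leq n$ and $\gamma_1$ is ample.
\end{proof}

\subsection{Fano threefolds.}
We now prove Theorem~\ref{thm:Fano}, numbering the families as in \cite{Seo25}.
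The numerical hypotheses of Proposition~\ref{prop:lines} hold for large $d$.

\vspace{8pt}\noindent\textbf{Fano 1-17.} $X=\PP^3$.

Theorem~\ref{thm:projective}, with $n=2$ and $m=3$, gives $\tau(S)=d-2$.

\vspace{8pt}\noindent\textbf{Fano 1-16.} $X\subset\PP^4$ is a quadric.

The lines of $X$ through a point $p\in S$ form a smooth conic in $\PP(T_pX)$.
At most two of them are tangent to $S$ at $p$.
So $Z_2\to S$ is finite, and $S^{(d-2)}$ is algebraically hyperbolic by Proposition~\ref{prop:lines}.
The rule $\ell\mapsto\ell\cdot S-p$ maps the conic nonconstantly to $S^{(d-1)}$.
Hence $\tau(S)=d-1$.

\vspace{8pt}\noindent\textbf{The other families.}

We claim that only finitely many points of $X$ lie on infinitely many lines.
If $p$ is such a point, these lines sweep out a surface inside the embedded tangent space at $p$.
Every hyperplane section of $X$ is integral, because $\Ocal_X(1)$ generates the Picard group.
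So every hyperplane containing this tangent space cuts out the same surface, which forces $N=4$.

Then $X$ is a hypersurface of degree at least three, and its tangent section at $p$ is a cone with vertex $p$.
The differential of the Gauss map therefore vanishes at $p$.
The Gauss map is finite, so this happens at only finitely many points, as claimed.

A general $S$ avoids these points.
Thus $Z_1\to S$ is finite, and Proposition~\ref{prop:lines} gives $\tau(S)\geq d$.
If $\Chow_1(X)$ is not algebraically hyperbolic, then $\mu(X)=1$, and Theorem~\ref{thm:main} gives $\tau(S)=d$.
Otherwise $\mu(X)\geq2$, and it gives $\tau(S)\geq2d-c$.
\qed

\begin{rmk}
A variety receiving a nonconstant map from $\PP^1$ or from an abelian variety is not algebraically hyperbolic.
We combine this with the descriptions of lines and conics in \cite[Theorem~1.1.1]{KPS18}.

The variety of lines is an abelian surface for \textbf{1-14} and is $\PP^2$ for \textbf{1-15}.
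So $\tau(S)=d$ in both cases.
For \textbf{1-14}, the obstruction we find is an abelian surface mapping to $S^{(d)}$, and not a pencil of divisors on a curve.

For \textbf{1-8}, \textbf{1-9} and \textbf{1-10}, the conics are parametrized by a ruled surface, an abelian surface and $\PP^2$, respectively.
On a cubic threefold \textbf{1-13}, the conics residual to a line form a net.
Hence $\mu(X)\leq2$ in these four families, and $\tau(S)=2d+O(1)$ whenever the variety of lines is algebraically hyperbolic.
\end{rmk}

\end{document}
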